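\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bD}{\mathbf{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The exact order of the homogenization error for an elliptic operator periodic in some directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the operator
\[
A_\e=D_xg_1(x/\e,z)D_x+D_zg_2(x/\e,z)D_z
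\]
in $L_2(\R^2)$ and its generalized resolvent $(A_\e+Q(x/\e,z))^{-1}$. The functions $g_1,g_2,Q$ are periodic in the first variable, bounded and positive definite; no regularity is assumed. The norm of the difference between this resolvent and the effective one is estimated from above and from below, up to $O(\e)$, by the same explicit functional of $g_1,g_2$. This yields a criterion for norm convergence. It also shows that the error is $O(\e)$ if $g_1,g_2$ have bounded variation or half a derivative in $z$. In any dimension, for a full complex matrix of coefficients with modulus of continuity $\omega$ in $z$, the error is $O(\e+\e\int_\e^1\omega(t)^2t^{-2}dt)$, and this is optimal for every $\omega$. Finally, the accuracy $O(\e)$ is achieved for all measurable coefficients by an effective operator depending on $\e$.
\end{abstract}

\section{Introduction}

\subsection{Operator error estimates}

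Let $g$ be a bounded positive definite matrix, periodic in all variables. Homogenization theory (see \cite{BLP,ZhKO}) replaces the operator $-\operatorname{div}g(\mathbf{x}/\e)\nabla$ by an \textit{effective operator} with constant coefficients. Birman and Suslina \cite{BSu} proved that the resolvents of these two operators differ by $O(\e)$ in the operator norm in $L_2(\R^d)$. Their theorem requires no smoothness of $g$. For later developments, see the survey \cite{ZhP}.

\subsection{Earlier results for operators periodic in some directions}

Suppose now that the coefficients have the form $g(x/\e,z)$ and are periodic only in the first argument. For a diagonal matrix $g$, the estimate $O(\e)$ was obtained by Suslina \cite{Su} in a strip. Bunoiu, Cardone and Suslina \cite{BCS} proved in $L_2(\R^2)$ that
\begin{equation}\label{old}
\|(A_\e+Q^\e)^{-1}-(A^0+Q^0)^{-1}\|\le C\e,\qquad Q^\e=Q(x/\e,z),
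\end{equation}
provided that $g_1$, $g_2$ and $Q$ are \textit{Lipschitz} in $z$. They also formulated the analog for block-diagonal matrices in $\R^d$. Senik \cite{Se1} treated full non-selfadjoint matrices with lower order terms and found correctors, again with one derivative in $z$.

For rougher coefficients, the known estimates come from the theory of locally periodic operators $-\operatorname{div}g(\mathbf{x},\mathbf{x}/\e)\nabla$. There, the error is $O(\e)$ for Lipschitz dependence on the slow variable \cite{PT,Se2}, and $O(\e^s)$ for H\"older dependence of order $s$ \cite{Se2}. The most general result known to us is due to Senik \cite{Se3}. If the coefficients have, piecewise, a modulus of continuity $\omega$ as $L_\infty$-valued functions of the slow variable, and the effective problem and its adjoint are correspondingly regular, then the error is $O(\omega(\e))$. That paper also covers boundary value problems and $L_p$-norms, which we do not consider.

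\subsection{Main goal and main results}

\textit{Our goal} is to find the true order of the left-hand side of (\ref{old}).

The \textit{main result} (Theorem \ref{main}) does this in the setting of \cite{BCS} for every triple of measurable coefficients, up to a term $O(\e)$. The answer does not involve $Q$, and it is \textit{quadratic} in the oscillating parts of $g_1,g_2$. In particular, (\ref{old}) holds for all coefficients of uniformly locally bounded variation in $z$ (Corollary \ref{cor}).

The quadratic behavior persists for full matrices in any dimension (Theorem \ref{modulus}). For H\"older coefficients of order $s$ we obtain, in place of $\e^s$, the rates
\begin{equation}\label{rates}
\e^{2s}\quad(s<1/2),\qquad \e\ln(1/\e)\quad(s=1/2),\qquad \e\quad(s>1/2).
\end{equation}
For a general modulus $\omega$, our rate is $o(\omega(\e))$ unless $\omega(t)=O(t)$. It is optimal for each $\omega$, and without any regularity norm convergence may fail (Theorem \ref{sharp}). Nevertheless, the accuracy $O(\e)$ can always be restored by an effective operator that does not oscillate in $x$ but depends on $\e$ (Theorem \ref{rough}).

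\subsection{Method and plan}

As in \cite{BSu,Su,BCS}, we begin with the Gelfand transformation. We then eliminate the oscillating harmonics by a Schur complement; for periodic operators, cf.\ \cite{CW}. The essential point is that the derivative $\e D_z$ is kept in the cell problem, so the coefficients are never differentiated. The resulting effective operator is compared with the usual one by variational inequalities of the Hashin--Shtrikman type \cite{HS}. Other borrowed devices are indicated where they are used.

The results are stated in Section \ref{s2}. Sections \ref{s3} and \ref{s4} contain the reduction and the comparison, in arbitrary dimension. Theorem \ref{main} is proved in Section \ref{s5}. Section \ref{s6} is devoted to its consequences, including the Schr\"odinger operator. Theorems \ref{modulus} and \ref{rough} are proved in Section \ref{s7}.

\subsection{Notation}

Let $d=d_1+d_2$ with $d_1,d_2\ge1$. Points of $\R^d$ are written as $(x,z)$, and vectors of $\mathbb{C}^d$ as $F=(F_1,F_2)$, according to this splitting. We put $D=-i\nabla$, $\T=(\R/\mathbb{Z})^{d_1}$ and $\Omega=\T\times\R^{d_2}$. For a function $\phi(y,z)$ on $\Omega$, let
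\[
\phi^\e(x,z)=\phi(x/\e,z),\qquad \Delta_h\phi(y,z)=\phi(y,z+h)-\phi(y,z),\qquad P\phi(z)=\int_\T\phi(y,z)\,dy .
\]
Thus $P$ is the orthogonal projection of $L_2(\Omega)$ onto the subspace $\fN=L_2(\R^{d_2})$, and $P^\perp$ is the complementary projection. Norms and inner products without indices refer to $L_2$. The letter $I$ denotes an interval of length $1$. Positive constants $c,C$ depend only on $d$ and on $c_0,c_1$ from (\ref{ell}). We write $X\asymp Y$ if $cY\le X\le CY$.

\section{The operators. Main results}\label{s2}

\subsection{Statement of the problem}

Let $g$ be a complex $(d\times d)$-matrix and $Q$ a complex function, both measurable on $\Omega$, such that
\begin{equation}\label{ell}
\re\langle g\eta,\eta\rangle\ge c_0|\eta|^2\quad(\eta\in\mathbb{C}^d),\qquad \re Q\ge c_0>0,\qquad |g|,\,|Q|\le c_1 .
\end{equation}
The operator $A_\e=D^*g^\e D$ is defined by its form on $H^1(\R^d)$. The effective matrix is given by
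\[
g^0(z)\eta=\int_\T g(y,z)\bigl(\eta+(D_yw,0)\bigr)\,dy,
\]
where $w\in H^1(\T)$ solves the cell problem $D_y^*\bigl(g(\cdot,z)(\eta+(D_yw,0))\bigr)_1=0$. We put $A^0=D^*g^0D$, $Q^0=PQ$, and
\[
R_\e=(A_\e+Q^\e)^{-1},\qquad R_0=(A^0+Q^0)^{-1},\qquad e(\e)=\|R_\e-R_0\|,\qquad 0<\e\le1 .
\]

\subsection{The two-dimensional case}

Assume that
\begin{equation}\label{diag}
d_1=d_2=1,\qquad g=\diag(g_1,g_2),\qquad g_1,g_2,Q\ \text{are real}.
\end{equation}
Then $g^0=\diag(g_1^0,g_2^0)$, where $g_1^0=(P(g_1^{-1}))^{-1}$ and $g_2^0=Pg_2$. The functions
\[
a=\frac{g_1^0}{g_1}-1,\qquad b=\frac{g_2}{g_2^0}-1
\]
are bounded and have zero mean in $y$. For $k\in2\pi\mathbb{Z}\setminus\{0\}$ and a function $\phi$ on $\Omega$, we write
\[
\phi_k(z)=\int_0^1\phi(y,z)e^{-iky}dy,\qquad \delta\phi(k,t,z)=\phi_k(z+\e t/k)-\phi_k(z).
\]
We introduce the densities
\begin{equation}\label{dens}
\mu_\e[a](z)=\frac14\sum_k\int_\R|\delta a|^2e^{-|t|}dt,\qquad
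\beta_\e(z)=\frac1{2i}\sum_k\overline{b_k(z)}\int_\R\delta a\,\sgn t\;e^{-|t|}dt,
\end{equation}
and define $\mu_\e[b]$ in the same way as $\mu_\e[a]$. We shall see that $\mu_\e[a]$ and $\mu_\e[b]$ are locally integrable. By the Cauchy inequality, $|\beta_\e|^2\le C\mu_\e[a]$. The function $\beta_\e$ is real, since the terms with $k$ and $-k$ are conjugate. Let
\[
M_\e[a]=\sup_I\int_I\mu_\e[a]\,dz,\qquad
B_\e=\sup_I\,\sup\Bigl\{\Bigl|\int_I\beta_\e\phi\,dz\Bigr|:\ \phi\in H^1_0(I)\ \text{real},\ \|\phi'\|\le1\Bigr\}.
\]

\begin{theorem}\label{main}
Under conditions {\rm(\ref{ell})} and {\rm(\ref{diag})}, we have
\begin{equation}\label{two}
\e+e(\e)\ \asymp\ \e+M_\e[a]+M_\e[b]+B_\e,\qquad 0<\e\le1,
\end{equation}
with constants depending only on $c_0,c_1$. If $a$ is not zero, that is, if $g_1$ does depend on $y$, then also $\liminf_{\e\to0}e(\e)/\e>0$.
\end{theorem}

Thus, for $a\ne0$ and small $\e$, the error $e(\e)$ itself has the order of the right-hand side of (\ref{two}).

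\begin{corollary}\label{cor}
Assume {\rm(\ref{ell})} and {\rm(\ref{diag})}.

$1^\circ$. We have $e(\e)\to0$ if and only if $M_\e[a]+M_\e[b]\to0$.

$2^\circ$. We have
\[
e(\e)\le C\e\Bigl(1+\sup_I\int_{\e<|h|<1}\int_{\T\times I}\bigl(|\Delta_hg_1|^2+|\Delta_hg_2|^2\bigr)\,dy\,dz\,\frac{dh}{h^2}\Bigr).
\]
In particular, $e(\e)=O(\e)$ if $g_1,g_2$ belong to $H^{1/2}(\R;L_2(\T))$ uniformly locally.

$3^\circ$. If $\int_{\T\times I}(|\Delta_hg_1|+|\Delta_hg_2|)\,dy\,dz\le L|h|$ for all $I$ and $h$, then $e(\e)\le C(1+L)\e$.
\end{corollary}

Statement $3^\circ$ applies, for instance, to any two-phase medium whose interface has uniformly bounded length in the sets $\T\times I$. If the interface is slanted, the map $z\mapsto g(\cdot,z)\in L_\infty(\T)$ is not even piecewise continuous.

\subsection{Arbitrary dimension}

A \textit{modulus} is a nondecreasing function $\omega$ on $(0,1]$ such that $\omega(+0)=0$, $\omega(1)=1$, and $\omega(t)/t$ is nonincreasing. We put
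\[
\Phi_\omega(\e)=\e+\e\int_\e^1\frac{\omega(t)^2}{t^2}\,dt .
\]

\begin{theorem}\label{modulus}
Assume {\rm(\ref{ell})}, and let $\|\Delta_hg\|_{L_\infty}\le L\,\omega(|h|)$ for $0<|h|\le1$. Then
\[
e(\e)\le C(1+L^2)\,\Phi_\omega(\e),\qquad 0<\e\le1 .
\]
\end{theorem}

For $\omega(t)=t^s$ this gives (\ref{rates}). In general, if $\e\le t\le r\le1$, then $\omega(t)\le\min\{\omega(r),t\omega(\e)/\e\}$. Hence $\Phi_\omega(\e)\le2\omega(r)\omega(\e)+\e/r$. It follows that $\Phi_\omega\le3\omega$ always, and that $\Phi_\omega(\e)=o(\omega(\e))$ unless $\omega(t)=O(t)$.

\begin{theorem}\label{sharp}
Let $Q=1$.

$1^\circ$. For any $d_1,d_2$ and any modulus $\omega$, there is a diagonal matrix $g$ with diagonal entries in $[1/2,2]$, periodic in $z$, such that $\|\Delta_hg\|_{L_\infty}\le\omega(|h|)$ for $0<|h|\le1$ and $\liminf_{\e\to0}e(\e)/\Phi_\omega(\e)>0$.

$2^\circ$. For $d=2$, $g_1=1$ and $g_2=1+\frac12\cos(2\pi y+z^2)$, we have $\liminf_{\e\to0}e(\e)>0$.
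\end{theorem}

So \textit{a modulus $\omega$ guarantees the estimate $O(\e)$ if and only if $\int_0^1\omega(t)^2t^{-2}dt<\infty$.}

In Section \ref{s3} we define a bounded operator $G_\e$ in $L_2(\R^{d_2};\mathbb{C}^d)$ with $\re G_\e\ge c_0$. It is also regarded as an operator on vector functions in $\R^d$, acting in the variable $z$.

\begin{theorem}\label{rough}
Assume only {\rm(\ref{ell})}, and let $0<\e\le1$. Then
\begin{equation}\label{nonloc}
\|R_\e-(D^*G_\e D+Q^0)^{-1}\|\le C\e .
\end{equation}
If $d_2=1$, there is a piecewise constant matrix $g^0_\e(z)$ such that $\re g^0_\e\ge c$, $|g^0_\e|\le C$, and
\begin{equation}\label{loc}
\|R_\e-(D^*g^0_\e D+Q^0)^{-1}\|\le C\e .
\end{equation}
The matrix $g^0_\e$ is Hermitian if $g$ is Hermitian.
\end{theorem}

A less explicit form of (\ref{two}) holds for Hermitian block-diagonal matrices in any dimension; see Proposition \ref{block} and (\ref{red}). For an individual matrix that is not block-diagonal, we have no two-sided formula of this kind. We also do not know whether (\ref{loc}) extends to $d_2\ge2$.

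\section{Reduction to operators independent of $x$}\label{s3}

\subsection{The cell problem on the cylinder}

For $\e\ge0$, let $\cD_\e=(D_y,\e D_z)$. By $\fW_\e$ we denote the set of fields $\cD_\e w$ such that $Pw=0$ and $w,\cD_\e w\in L_2(\Omega)$. Since $\|w\|\le(2\pi)^{-1}\|D_yw\|$, this is a closed subspace of $L_2(\Omega;\mathbb{C}^d)$. It is orthogonal to $\fN^d$.

By the Lax--Milgram lemma, for $F\in\fN^d$ there is a unique field $\cE_\e F\in F+\fW_\e$ such that $g\cE_\e F\perp\fW_\e$. We put
\[
G_\e F=Pg\cE_\e F .
\]
We have $(G_\e F,F)=(g\cE_\e F,\cE_\e F)$ and $\|\cE_\e F\|\ge\|F\|$. Therefore
\[
\re G_\e\ge c_0,\qquad \|\cE_\e\|\le c_1/c_0,\qquad \|G_\e\|\le c_1^2/c_0 .
\]
For $\e=0$ we recover the usual cell problem, so $G_0$ is multiplication by $g^0(z)$. Objects constructed from $g^*,\overline Q$ are marked by ``$+$''. The identity $(G_\e F,F^+)=(g\cE_\e F,\cE_\e^+F^+)=(F,G_\e^+F^+)$ shows that $G_\e^+=G_\e^*$.

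For $\xi\in\R^{d_1}$, let $D(\xi)=(\xi,D_z)$, and consider in $\fN$ the operator
\[
r_\e(\xi)=(D(\xi)^*G_\e D(\xi)+Q^0)^{-1},\qquad\e\ge0 .
\]
If $u=r_\e(\xi)f$ and $E=\cE_\e D(\xi)u$, then
\begin{equation}\label{weak}
(gE,D(\xi)v+W)+(Q^0u,v)=(f,v),\qquad v\in H^1(\R^{d_2}),\ W\in\fW_\e .
\end{equation}
Taking $v=u$, $W=E-D(\xi)u$, we get $c_0(\|E\|^2+\|u\|^2)\le\|f\|\|u\|$. Since $\|E\|\ge|\xi|\|u\|$, it follows that
\begin{equation}\label{energy}
(1+|\xi|^2)\|u\|+(1+|\xi|)\|E\|\le C\|f\| .
\end{equation}

\subsection{Direct integral decomposition}

Let $\widetilde u$ be the unitary Fourier transform of $u$ in $x$, and let $\Xi_\e=\e^{-1}[-\pi,\pi)^{d_1}$. The Gelfand transformation
\[
u\mapsto\sum_{k\in2\pi\mathbb{Z}^{d_1}}e^{ik\cdot y}\,\widetilde u(\xi+k/\e,z),\qquad\xi\in\Xi_\e,
\]
maps $L_2(\R^d)$ unitarily onto $L_2(\Xi_\e;L_2(\Omega))$. It takes $R_\e$ to the direct integral of the operators
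\[
R_\e(\xi)=(\bD^*g\bD+Q)^{-1},\qquad \bD=(\e^{-1}D_y+\xi,D_z),
\]
with form domain $H^1(\Omega)$. For $k\ne0$ and $\xi\in\Xi_\e$ we have $|\xi+k/\e|\ge\pi/\e$. Hence
\begin{equation}\label{poinc}
\|P^\perp v\|\le\pi^{-1}\e\|\bD v\|,\qquad v\in H^1(\Omega).
\end{equation}
The fiber of $(D^*G_\e D+Q^0)^{-1}$ acts on the $k$th harmonic as $r_\e(\xi+k/\e)$. By (\ref{energy}), it differs from $r_\e(\xi)P$ by at most $C\e^2$ in norm. Similarly, the fiber of $R_0$ acts on the $k$th harmonic as $r_0(\xi+k/\e)$. The forms defining $R_\e(\xi)$, $r_\e(\xi)$ and $r_0(\xi)$ depend polynomially on $\xi$, so these operators are norm continuous in $\xi$.

\subsection{Approximation of the fibers}

\begin{lemma}\label{fiber}
Let $\xi\in\Xi_\e$, $f\in L_2(\Omega)$ and $u=r_\e(\xi)Pf$. Write $E=\cE_\e D(\xi)u=D(\xi)u+\cD_\e w$ with $Pw=0$. Then $\psi=R_\e(\xi)f-u-\e w$ satisfies
\[
\|\bD\psi\|+\|\psi\|\le C\e\|f\| .
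\]
\end{lemma}

\textbf{Proof.} We have $\bD(u+\e w)=E+\e(\xi w,0)$. For $v\in H^1(\Omega)$,
\[
\bD v=D(\xi)Pv+\e^{-1}\cD_\e P^\perp v+(\xi P^\perp v,0).
\]
Using (\ref{weak}) and the relation $PQu=Q^0u$, we obtain
\[
(g\bD\psi,\bD v)+(Q\psi,v)=(f-Qu,P^\perp v)-(gE,(\xi P^\perp v,0))-\e(g(\xi w,0),\bD v)-\e(Qw,v).
\]
By (\ref{energy}), (\ref{poinc}) and the inequality $\|w\|\le\|E\|$, the right-hand side is at most $C\e\|f\|(\|\bD v\|+\|v\|)$ in modulus. It remains to take $v=\psi$. $\blacksquare$

\medskip
Since $\|w\|\le C\|f\|$, we get $\|R_\e(\xi)-r_\e(\xi)P\|\le C\e$. \textit{This proves {\rm(\ref{nonloc})}.} Consequently,
\begin{equation}\label{red}
|e(\e)-\widetilde e(\e)|\le C\e,\qquad\text{where}\quad\widetilde e(\e)=\sup_{\xi\in\R^{d_1}}\|r_\e(\xi)-r_0(\xi)\| .
\end{equation}

\section{Comparison of the two effective operators}\label{s4}

\subsection{Representation of the difference}

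Fix $\xi\in\R^{d_1}$, $f\in\fN$ and $\e>0$. Let
\[
u_0=r_0(\xi)f,\qquad E=\cE_0D(\xi)u_0=D(\xi)u_0+W_0,\qquad W_0=(D_yw_0,0),\qquad J=gE,
\]
where $Pw_0=0$. Thus $J\perp\fW_0$. Let $\Pi$ be the orthogonal projection onto $\fW_\e$. We put
\[
\rho=\Pi W_0-W_0,\qquad\sigma=\Pi J .
\]
Given $f^+\in\fN$, we define $u_0^+=r_0(\xi)^*f^+$, $E^+$, $W_0^+$, $J^+=g^*E^+$, $\rho^+$ and $\sigma^+$ in the same way from the adjoint problem.

\begin{proposition}\label{repr}
Let $Z=\cE_\e D(\xi)r_\e(\xi)f-E$ and $S=r_0(\xi)-r_\e(\xi)$. Then
\begin{gather}
\|Z\|\le C(\|\rho\|+\|\sigma\|),\label{Z}\\
|(Sf,f^+)-(J,\rho^+)-(\rho,J^+)|\le C(\|\rho\|+\|\sigma\|)(\|\rho^+\|+\|\sigma^+\|).\label{bilin}
\end{gather}
If $g=g^*$ and $Q$ is real, then
\begin{equation}\label{HS}
c_0\|\rho\|^2-c_0^{-1}\|\sigma\|^2\ \le\ (Sf,f)-2\re(\rho,J)\ \le\ c_1\|\rho\|^2-c_1^{-1}\|\sigma\|^2 .
\end{equation}
\end{proposition}

\textbf{Proof.} Put $u_1=-Sf$. Then
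\begin{equation}\label{split}
Z=D(\xi)u_1+W+\rho,\qquad W\in\fW_\e .
\end{equation}
The three summands are mutually orthogonal, because $P\rho=0$ and $\rho\perp\fW_\e$. Subtracting the identities (\ref{weak}) for $r_\e$ and $r_0$ (the latter with $W=0$), we find that
\begin{equation}\label{euler}
(gZ,D(\xi)v+W')+(Q^0u_1,v)=-(J,W')=-(\sigma,W'),\qquad v\in H^1(\R^{d_2}),\ W'\in\fW_\e .
\end{equation}
The choice $v=u_1$, $W'=W$ gives
\begin{equation}\label{test}
(gZ,\rho)=(gZ,Z)+(Q^0u_1,u_1)+(\sigma,W).
\end{equation}
Since $\|W\|\le\|Z\|$, this implies (\ref{Z}).

Next, take $v=u_0^+$ and $W'=\Pi W_0^+=W_0^++\rho^+$ in (\ref{euler}). As $J\perp W_0^+$, we get
\[
(Z,J^+)+(gZ,\rho^+)+(Q^0u_1,u_0^+)=-(J,\rho^+).
\]
By the equation for $u_0^+$, we have $(D(\xi)u_1,J^+)+(Q^0u_1,u_0^+)=(u_1,f^+)$. Together with (\ref{split}), this yields
\begin{equation}\label{exact}
(Sf,f^+)=(J,\rho^+)+(\rho,J^+)+(W,\sigma^+)+(gZ,\rho^+).
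\end{equation}
Now (\ref{bilin}) follows from (\ref{Z}).

In the selfadjoint case, (\ref{exact}) with $f^+=f$ and (\ref{test}) show that
\[
(Sf,f)-2\re(\rho,J)=2\re(\sigma,W)+(gZ,Z)+(Q^0u_1,u_1).
\]
Regard the right-hand side as a functional of $(u_1,W)$, with $Z$ given by (\ref{split}). Its Euler equation is (\ref{euler}), so the value above is its minimum. By orthogonality, the functional is at least $-2\|\sigma\|\|W\|+c_0\|W\|^2+c_0\|\rho\|^2$. This gives the left inequality in (\ref{HS}). The trial pair $u_1=0$, $W=-\sigma/c_1$ gives the right one. $\blacksquare$

\subsection{Fourier representation}

Let $\widehat X(k,\zeta)$, $k\in2\pi\mathbb{Z}^{d_1}$, $\zeta\in\R^{d_2}$, be the unitary Fourier transform of a function $X$ on $\Omega$. For $k\neq0$, the operator $\Pi$ acts as the projection onto the vector $(k,\e\zeta)$; for $k=0$ it vanishes. Moreover, $\widehat W_0=(k\widehat w_0,0)$ and $k\cdot\widehat J_1=k\cdot\widehat J_1^+=0$. Therefore
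\begin{gather}
\|\rho\|^2=\sum_{k\ne0}\int\frac{\e^2|\zeta|^2\,|\widehat W_0|^2}{|k|^2+\e^2|\zeta|^2}\,d\zeta,\qquad
\|\sigma\|^2=\sum_{k\ne0}\int\frac{\e^2|\zeta\cdot\widehat J_2|^2}{|k|^2+\e^2|\zeta|^2}\,d\zeta,\label{F1}\\
(\rho,J^+)=\sum_{k\ne0}\int\frac{\e|k|^2}{|k|^2+\e^2|\zeta|^2}\,\widehat w_0\;\overline{\zeta\cdot\widehat J^+_2}\,d\zeta .\label{F2}
\end{gather}
Put $[X]^2=\sum_k\int\min\{1,\e|\zeta|\}|\widehat X|^2d\zeta$. For $k\ne0$, both $\e^2|\zeta|^2$ and $\e|k||\zeta|$ do not exceed $(|k|^2+\e^2|\zeta|^2)\min\{1,\e|\zeta|\}$. Hence (\ref{bilin}), (\ref{F1}), (\ref{F2}) and their adjoint versions imply that
\begin{equation}\label{half}
|(Sf,f^+)|\le C\bigl([W_0]+[P^\perp J_2]\bigr)\bigl([W_0^+]+[P^\perp J_2^+]\bigr).
\end{equation}
We shall use this with the inequality
\begin{equation}\label{diff}
[X]^2\le C\e\int_{|h|>\e}\|\Delta_hX\|^2\frac{dh}{|h|^{d_2+1}} .
\end{equation}
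To check it, note that the right-hand side corresponds to the Fourier multiplier $Cm(\e\zeta)$, where $m(\eta)=\int_{|h|>1}|e^{i\eta\cdot h}-1|^2|h|^{-d_2-1}dh$. The function $m$ is continuous and positive for $\eta\neq0$, and has a positive limit at infinity. By scaling, $m(\eta)/|\eta|$ has a positive limit as $\eta\to0$. So $m(\eta)\ge c\min\{1,|\eta|\}$.

\subsection{The block-diagonal case}

For a block-diagonal matrix, the three terms in (\ref{HS}) cannot compensate each other for all $\xi$ and $f$. Taking suprema over $\xi\in\R^{d_1}$ and $\|f\|=1$, we put
\[
N_1=\sup\|\rho\|^2,\qquad N_2=\sup\|\sigma\|^2,\qquad N_3=\sup|\re(\rho,J)| .
\]

\begin{proposition}\label{block}
Let $g=\diag(g_1,g_2)$ with Hermitian blocks of sizes $d_1$ and $d_2$, and let $Q$ be real. Then $\widetilde e(\e)\asymp N_1+N_2+N_3$.
\end{proposition}

\textbf{Proof.} The operator $S$ is selfadjoint, so the upper estimate follows from (\ref{HS}).

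In the present case $g^0=\diag(g_1^0,Pg_2)$, the function $w_0$ depends linearly on $\xi u_0$, and $J_2=g_2D_zu_0$. By (\ref{F1}), $\|\sigma\|$ is determined by $u_0$ alone. We have $u_0=r_0(0)f'$, where $f'=f-\langle g_1^0\xi,\xi\rangle u_0$, and $\|f'\|\le C\|f\|$ by (\ref{energy}). Apply the right inequality in (\ref{HS}) to the pair $(0,f')$, for which $\rho=0$. We obtain $c_1^{-1}\|\sigma\|^2\le\widetilde e(\e)\|f'\|^2$. Thus $N_2\le C\widetilde e(\e)$.

Now replace $\xi$ by $-\xi$, keeping $f$. Then $u_0$ and $J_2$ are unchanged, while $w_0$ changes sign. By (\ref{F1}) and (\ref{F2}), $\|\rho\|$ and $\|\sigma\|$ are unchanged, and $(\rho,J)$ changes sign. Adding the left inequalities in (\ref{HS}) for $\xi$ and $-\xi$, we get $c_0N_1\le\widetilde e(\e)+c_0^{-1}N_2$. Finally, (\ref{HS}) gives $N_3\le C(\widetilde e(\e)+N_1+N_2)$. $\blacksquare$

\section{Proof of Theorem \ref{main}}\label{s5}

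Assume (\ref{diag}). By (\ref{red}) and Proposition \ref{block}, in order to prove (\ref{two}) it suffices to evaluate $N_1,N_2,N_3$ up to $O(\e)$.

\subsection{Passing to the densities}

Let $p=\xi u_0$ and $j=g_2^0D_zu_0$. The cell problem is solved explicitly, and we have
\begin{equation}\label{expl}
W_0=(ap,0),\qquad P^\perp J_2=bj .
\end{equation}
Since $D_zj=f-(\xi^2g_1^0+Q^0)u_0$, estimate (\ref{energy}) gives
\begin{equation}\label{pj}
\|p\|_{H^1(\R)}+\|j\|_{H^1(\R)}\le C\|f\| .
\end{equation}

\begin{lemma}\label{local}
We have
\begin{gather*}
\Bigl|\,\|\rho\|-\Bigl(\int\mu_\e[a]|p|^2dz\Bigr)^{1/2}\Bigr|\le C\e\|f\|,\qquad
\Bigl|\,\|\sigma\|-\Bigl(\int\mu_\e[b]|j|^2dz\Bigr)^{1/2}\Bigr|\le C\e\|f\|,\\
\Bigl|(\rho,J)-\int\beta_\e\,p\,\overline j\,dz\Bigr|\le C\e\|f\|^2 .
\end{gather*}
\end{lemma}

\textbf{Proof.} For a function $\theta(k,t,z)$, put $\|\theta\|_*^2=\frac14\sum_{k\neq0}\iint|\theta|^2e^{-|t|}dt\,dz$. We use the formulas
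\begin{equation}\label{symb}
\frac14\int_\R|e^{i\tau t}-1|^2e^{-|t|}dt=\frac{\tau^2}{1+\tau^2},\qquad
\frac1{2i}\int_\R(e^{i\tau t}-1)\sgn t\;e^{-|t|}dt=\frac{\tau}{1+\tau^2}
\end{equation}
with $\tau=\e\zeta/k$. Together with (\ref{F1}), (\ref{F2}) and (\ref{expl}), they show that
\[
\|\rho\|=\|\delta(ap)\|_*,\qquad\|\sigma\|=\|\delta(bj)\|_*,\qquad
(\rho,J)=\frac1{2i}\sum_k\iint\delta(ap)\,\overline{b_kj}\,\sgn t\;e^{-|t|}dt\,dz .
\]
We have $\delta(ap)=p\,\delta a+\theta$, where $\theta=a_k(z+h)\Delta_hp(z)$ and $h=\e t/k$. Passing to the variable $h$, we obtain
\[
\|\theta\|_*^2=\frac14\sum_k\iint\frac{|k|}\e e^{-|k||h|/\e}|a_k(z+h)|^2|\Delta_hp(z)|^2dh\,dz .
\]
Since $|k|\ge2\pi$, the kernel $|k|\e^{-1}e^{-|k||h|/\e}$ does not exceed $C|h|^{-1}e^{-|h|/\e}$. Also, $\sum_k|a_k|^2\le C$ almost everywhere, and $\|\Delta_hp\|\le|h|\|p'\|$. Hence $\|\theta\|_*\le C\e\|p'\|$.

This proves the first estimate, and the second is obtained in the same way. The third follows from the Cauchy inequality and the bound $\sum_k|b_k|^2\le C$. $\blacksquare$

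\subsection{Upper estimates}

For $\phi\in H^1(\R)$ we have $\sum_{n\in\mathbb{Z}}\sup_{[n,n+1]}|\phi|^2\le C\|\phi\|^2_{H^1}$. Therefore, for any $\mu\ge0$,
\begin{equation}\label{uloc}
\int_\R\mu|\phi|^2dz\le C\|\phi\|_{H^1}^2\sup_I\int_I\mu\,dz .
\end{equation}
Let $\{\chi_n\}$ be a smooth partition of unity, invariant under shifts by $1/2$ and subordinate to the intervals $I_n=(n/2,n/2+1)$. Then $\|(\chi_np\overline j)'\|\le C\|p\|_{H^1(I_n)}\|j\|_{H^1(I_n)}$. Summing over $n$, we get $|\int\beta_\e p\overline j\,dz|\le CB_\e\|p\|_{H^1}\|j\|_{H^1}$. Now (\ref{pj}) and Lemma \ref{local} give
\begin{equation}\label{upper}
N_1\le C(M_\e[a]+\e^2),\qquad N_2\le C(M_\e[b]+\e^2),\qquad N_3\le C(B_\e+\e).
\end{equation}

\subsection{Lower estimates}

Take $\xi=1$, so that $p=u_0$, and write $\gamma=g_2^0$. We call a function $u$ \textit{admissible} if $\|u\|_{H^1}+\|\gamma u'\|_{H^1}\le C$. Such a function equals $r_0(1)f$ for some $f$ with $\|f\|\le C$.

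Fix $I=[s,s+1]$. Let $\chi$ be a smooth function supported in $[s-1,s+2]$, with $0\le\chi\le1$, $|\chi'|\le2$, and $\chi=1$ on $I$. Define a compactly supported function $u$ by
\[
\gamma(z)u'(z)=\chi(z)-\varkappa\chi(z-4),
\]
where $\varkappa\in[c_0/c_1,c_1/c_0]$ is chosen so that $\int u'\,dz=0$. This function is admissible, and $|j|=1$ on $I$. By Lemma \ref{local},
\[
\int_I\mu_\e[b]\,dz\le C(N_2+\e^2).
\]

On $[s+2,s+3]$ the function $u$ is equal to a constant not less than $1/c_1$. Repeating the construction with $s-2$ in place of $s$ and normalizing, we get a real admissible function $v$ equal to $1$ on $I$. Lemma \ref{local} with $u_0=v$ gives
\[
\int_I\mu_\e[a]\,dz\le C(N_1+\e^2).
\]

Finally, let $\phi\in H^1_0(I)$ be real, with $\|\phi'\|\le1$, and extend it by zero. Put
\[
m(z)=\int_{-\infty}^z\frac{\phi}{\gamma}\,dz',\qquad u_0=v(1+im).
\]
Then $\gamma u_0'=\gamma v'(1+im)+i\phi$, and $|m|+|m'|\le C$. So $u_0$ is admissible. Moreover,
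\[
\re(p\overline j)=\gamma\operatorname{Im}(\overline{u_0}u_0')=\gamma v^2m'=\phi .
\]
Since $\beta_\e$ is real, Lemma \ref{local} yields $|\int\beta_\e\phi\,dz|\le C(N_3+\e)$.

These three estimates and (\ref{upper}) prove (\ref{two}).

\subsection{The lower bound of order $\e$}

Let $a\ne0$. Take $\xi=1$ and fix $f\in\fN$ such that $au_0\ne0$; this is possible because the range of $r_0(1)$ is dense. Then $w_0\ne0$. By (\ref{F1}) and dominated convergence, $\rho\to0$ and $\sigma\to0$ as $\e\to0$. So $Z\to0$ by (\ref{Z}).

Let $w$ be as in Lemma \ref{fiber}. Since $D_y(w-w_0)=P^\perp Z_1$, we have $w\to w_0$ in $L_2(\Omega)$. By that lemma and (\ref{poinc}), $\|P^\perp R_\e(1)f-\e w\|\le C\e^2\|f\|$. The fiber of $R_0$ maps $f$ into $\fN$. Using continuity in $\xi$, we conclude that
\[
e(\e)\|f\|\ge\|P^\perp R_\e(1)f\|\ge\e\|w\|-C\e^2\|f\| .
\]
\textit{This completes the proof of Theorem} \ref{main}. $\blacksquare$

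\section{Consequences of Theorem \ref{main}}\label{s6}

\subsection{Proof of Corollary \ref{cor}}

Statement $1^\circ$ follows from (\ref{two}), because $B_\e\le CM_\e[a]^{1/2}$.

Next, $|\Delta_ha|\le C(|\Delta_hg_1|+P|\Delta_hg_1|)$, and similarly for $b$ and $g_2$. So we may replace $g_1,g_2$ by $a,b$ in $2^\circ$ and $3^\circ$. We also have
\begin{equation}\label{leib}
\|\Delta_h(ap)\|^2\le2\int_\Omega|\Delta_ha|^2|p|^2dy\,dz+Ch^2\|p'\|^2,
\end{equation}
and the same inequality holds for $bj$.

To prove $2^\circ$, apply (\ref{half}) with $f^+=f$, together with (\ref{expl}) and (\ref{diff}). The region $|h|\ge1$ in (\ref{diff}) contributes at most $C\e\|f\|^2$. For $\e<|h|<1$ we use (\ref{leib}), and then (\ref{uloc}) and (\ref{pj}). It remains to refer to (\ref{red}).

We turn to $3^\circ$. Since $a$ is bounded, (\ref{leib}) and (\ref{uloc}) give $\|\Delta_h(ap)\|^2\le C(L|h|+h^2)\|f\|^2$. The weight in (\ref{F1}) is largest for $|k|=2\pi$. Hence, by (\ref{symb}),
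\[
\|\rho\|^2\le\frac14\int_\R\|\Delta_{\e t/2\pi}(ap)\|^2e^{-|t|}dt\le C(1+L)\e\|f\|^2 .
\]
The same holds for $\sigma$. So $N_1+N_2\le C(1+L)\e$.

To estimate $N_3$, note that $\partial_za$ is a measure on $\Omega$. Let $\nu(X)=|\partial_za|(\T\times X)$ for $X\subset\R$. Then $\nu(I)\le CL$, and $|a_k'|\le\nu$ for all $k$. Thus $|\delta a(k,t,z)|$ is bounded by the $\nu$-measure of the segment between $z$ and $z+\e t/k$. By Fubini's theorem, for almost all $z$,
\[
\int_\R|\delta a|\,e^{-|t|}dt\le\int_\R e^{-|k||z-s|/\e}d\nu(s).
\]
The Cauchy inequality in $k$ gives
\[
|\beta_\e(z)|\le C\int_\R\mathcal{K}\Bigl(\frac{z-s}\e\Bigr)d\nu(s),\qquad
\mathcal{K}(t)=\Bigl(\sum_{k\ne0}e^{-2|k||t|}\Bigr)^{1/2}=\Bigl(\frac2{e^{4\pi|t|}-1}\Bigr)^{1/2}.
\]
Since $\mathcal{K}\in L_1(\R)$, we get $B_\e\le\sup_I\int_I|\beta_\e|\,dz\le CL\e$. Now $3^\circ$ follows from (\ref{upper}), Proposition \ref{block} and (\ref{red}). $\blacksquare$

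\subsection{Proof of Theorem \ref{sharp}}

We use a lacunary sequence adapted to $\omega$, of the kind introduced by Oskolkov \cite{Os}. Let $t_0=1$. Given $t_n$, put $\alpha_n=\omega(t_n)$, and let $t_{n+1}$ be the largest number $t=2^{-l}$, $l\in\mathbb{N}$, such that
\begin{equation}\label{osk}
\omega(t)\le\alpha_n/2,\qquad\omega(t)/t\ge2\alpha_n/t_n .
\end{equation}
If there is no such number, the sequence stops at $t_n$; in this case $\omega(t)\le2\alpha_nt/t_n$ for all $t\le t_n$. Otherwise, $2t_{n+1}$ violates one of the conditions (\ref{osk}). If it violates the first, then $\omega(t)\le4\alpha_{n+1}$ on $[t_{n+1},t_n]$. If it violates the second, then $\omega(t)\le4\alpha_nt/t_n$ on this interval. In all cases,
\[
\omega(t)^2\le16\sum_n\alpha_n^2\min\{1,t/t_n\}^2,\qquad0<t\le1 .
\]
Integrating, we obtain
\begin{equation}\label{osk1}
\e\int_\e^1\frac{\omega(t)^2}{t^2}\,dt\le32\sum_n\alpha_n^2\min\{1,\e/t_n\}.
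\end{equation}
On the other hand, by (\ref{osk}), the numbers $\alpha_n$ decrease and the numbers $\alpha_n/t_n$ increase at least geometrically. Splitting the sum according to whether $t_n\le t$ or $t_n>t$, we get
\begin{equation}\label{osk2}
\sum_n\alpha_n\le2,\qquad\sum_n\alpha_n\min\{2,t/t_n\}\le6\,\omega(t).
\end{equation}

Let $d=2$. We put
\[
a=b=\frac1{24}\sum_n\alpha_n\cos(2\pi y+z/t_n),\qquad g_1=(1+a)^{-1},\qquad g_2=1+b .
\]
Then $g_1^0=g_2^0=1$, so $a$ and $b$ have the meaning given to them in Section \ref{s2}. By (\ref{osk2}), $1/2\le g_l\le2$ and $|\Delta_hg_l|\le\omega(|h|)$ for $l=1,2$. The coefficients are $2\pi$-periodic in $z$.

Let $\tau_n=\e/(2\pi t_n)$. By (\ref{symb}), the mean values of $\mu_\e[a]$ and $\beta_\e$ over the period are
\[
\frac2{48^2}\sum_n\frac{\alpha_n^2\tau_n^2}{1+\tau_n^2}\qquad\text{and}\qquad\frac2{48^2}\sum_n\frac{\alpha_n^2\tau_n}{1+\tau_n^2}.
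\]
The first is at most $M_\e[a]$. The second is at most $CB_\e$, as we see by averaging over translations of a fixed test function. We have $(\tau+\tau^2)/(1+\tau^2)\ge\min\{1,\tau\}$ for $\tau>0$. Hence (\ref{two}) and (\ref{osk1}) give $\e+e(\e)\ge c\Phi_\omega(\e)$. Since $a\neq0$, we also have $\e=O(e(\e))$ as $\e\to0$. This proves $1^\circ$ for $d=2$.

For $d>2$, we add variables on which the coefficients do not depend, and complete $g$ by ones on the diagonal. The Fourier transformation in these variables replaces $Q=1$ by $1+|\eta|^2$. By continuity at $\eta=0$, the error is not smaller than in the two-dimensional case.

In the example of $2^\circ$, we have $b_{\pm2\pi}(z)=\frac14e^{\pm iz^2}$. By the Riemann--Lebesgue lemma, $\mu_\e[b](z)\to1/8$ as $z\to\infty$. Hence $M_\e[b]\ge1/8$ for every $\e$, and (\ref{two}) applies. $\blacksquare$

\subsection{The Schr\"odinger operator with a singular potential}

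Let $d=2$. Let $\widetilde g_1,\widetilde g_2,\varphi$ be bounded positive definite functions on $\Omega$, with $\varphi$ Lipschitz. Suppose that
\[
V=-\varphi^{-1}D_y\widetilde g_1D_y\varphi\in L_\infty(\R;L_1(\T)),\qquad V_2=-\varphi^{-1}D_z\widetilde g_2D_z\varphi\in L_\infty(\Omega).
\]
Consider the operator $H_\e=D_x\widetilde g_1^\e D_x+D_z\widetilde g_2^\e D_z+\e^{-2}V^\e$, and let $\lambda>\|V_2\|_{L_\infty}$. As in \cite{BCS}, the substitution $u=\varphi^\e v$ in the quadratic form gives
\[
(H_\e+\lambda)^{-1}=\varphi^\e R_\e\varphi^\e,\qquad\text{where}\quad g_l=\widetilde g_l\varphi^2,\quad Q=(\lambda-V_2)\varphi^2 .
\]
Hence the norm $\|(H_\e+\lambda)^{-1}-\varphi^\e R_0\varphi^\e\|$ lies between $(\inf\varphi)^2e(\e)$ and $(\sup\varphi)^2e(\e)$, and its order is given by Theorem \ref{main}. In particular, it is $O(\e)$ if $\widetilde g_1,\widetilde g_2$ have uniformly locally bounded variation, or half a derivative, in $z$. In \cite{BCS} this estimate was proved when $\widetilde g_1$, $\widetilde g_2$ and $V_2$ are Lipschitz in $z$.

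\section{Full matrices in arbitrary dimension}\label{s7}

\subsection{Proof of Theorem \ref{modulus}}

We apply Nirenberg's method of differences to the identity (\ref{weak}) with $\e=0$. The space $\fW_0$ is invariant under translations in $z$. Therefore
\[
(\Delta_hJ,D(\xi)v+W)=(f-Q^0u_0,\Delta_{-h}v),\qquad v\in H^1(\R^{d_2}),\ W\in\fW_0 .
\]
Take $v=\Delta_hu_0$ and $W=\Delta_hW_0$. Then $D(\xi)v+W=\Delta_hE$, and $\|\Delta_{-h}v\|\le|h|\|D_zv\|\le|h|\|\Delta_hE\|$. Since $\Delta_hJ=g(\cdot,\cdot+h)\Delta_hE+(\Delta_hg)E$, we obtain
\[
\|\Delta_hE\|+\|\Delta_hJ\|\le C\bigl(\|(\Delta_hg)E\|+|h|\|f\|\bigr)\le C\bigl(L\omega(|h|)+|h|\bigr)\|f\|,\qquad0<|h|\le1 .
\]
For $|h|>1$, the left-hand side is at most $C\|f\|$. By (\ref{diff}),
\[
[W_0]^2+[P^\perp J_2]^2\le[E]^2+[J]^2\le C(1+L^2)\Phi_\omega(\e)\|f\|^2 .
\]
The same holds for the adjoint problem. Now (\ref{half}) and (\ref{red}) complete the proof. $\blacksquare$

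\subsection{Partial inversion}

It remains to prove (\ref{loc}). Let $d_2=1$. We use the change of unknowns familiar from the theory of layered media \cite{Ta}.

Let $G$ be a bounded operator in $\fN^d$ with $\re G\ge c$. Its block $G_{22}$ is invertible, so we may define $G^\sharp$ by
\[
G^\sharp(F_1,J_2)=(J_1,F_2)\qquad\text{whenever}\quad J=GF .
\]
For $U=(F_1,J_2)$, the norms $\|U\|$ and $\|F\|$ are equivalent, and $\re(G^\sharp U,U)=\re(GF,F)$. Hence $G^\sharp$ is bounded and has positive definite real part, with constants controlled by those of $G$. Clearly, $G^{\sharp\sharp}=G$. If $\Sigma=\diag(\mathbf{1}_{d_1},-1)$, then $\operatorname{Im}(\Sigma G^\sharp U,U)=\operatorname{Im}(GF,F)$. So $G$ is selfadjoint if and only if $\Sigma G^\sharp$ is. The same remarks apply to matrices.

We put $T=G_\e^\sharp$. The following estimate is of the Combes--Thomas type \cite{CT}.

\begin{lemma}\label{decay}
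Let $\kappa=c_0/c_1$. For intervals $X,Y\subset\R$ with indicators $1_X,1_Y$, we have
\[
\|1_XT1_Y\|\le Ce^{-\kappa\dist(X,Y)/\e}.
\]
\end{lemma}

\textbf{Proof.} Let $J=G_\e F$, $U=(F_1,J_2)$ and $E=\cE_\e F=F+\cD_\e w$ with $Pw=0$. Then $(gE,(0,m)+W)=(J_2,m)$ for all $m\in\fN$ and $W\in\fW_\e$. Let $\varphi(z)$ be a bounded real Lipschitz function with $|\varphi'|\le\kappa/\e$. Take $m=e^{2\varphi}F_2$ and $W=\cD_\e(e^{2\varphi}w)$. Then
\[
(0,m)+W=e^{2\varphi}\bigl(E-(F_1,0)-2i\e\varphi'(0,w)\bigr).
\]
Since $\|e^\varphi w\|\le(2\pi)^{-1}\|e^\varphi E\|$ and $\|e^\varphi F_2\|\le\|e^\varphi E\|$, we obtain
\[
c_0\|e^\varphi E\|\le c_1\|e^\varphi F_1\|+\pi^{-1}c_1\kappa\|e^\varphi E\|+\|e^\varphi J_2\| .
\]
Hence $\|e^\varphi TU\|\le C\|e^\varphi E\|\le C\|e^\varphi U\|$. It remains to choose $\varphi(z)=\kappa\e^{-1}\min\{\dist(z,Y),\dist(X,Y)\}$. $\blacksquare$

\subsection{Construction of $g^0_\e$}

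We replace $T$ by a piecewise constant matrix. A similar compression of a quasi-local operator is used in numerical homogenization \cite{GP}.

Let $K\in\mathbb{N}$ and $X_n=[nK\e,(n+1)K\e)$, $n\in\mathbb{Z}$. Define matrices $T_{nm}$ by
\[
\langle T_{nm}\eta,\eta'\rangle=(K\e)^{-1}(T\eta1_{X_m},\eta'1_{X_n}),\qquad\eta,\eta'\in\mathbb{C}^d .
\]
Then $\re T_{nn}\ge c$ and $|T_{nn}|\le C$, uniformly in $K$. For $n\ne m$, we split $X_n$ and $X_m$ into intervals of length $\e$ and apply Lemma \ref{decay}:
\begin{equation}\label{Tnm}
|T_{nm}|\le\frac CK\sum_{l,l'=0}^{K-1}e^{-\kappa(K(|n-m|-1)+l+l')}\le\frac CKe^{-\kappa|n-m|}.
\end{equation}
We put
\[
\mathcal{T}(z)=\frac12\sum_m(T_{nm}+T_{mn}),\quad z\in X_n,\qquad g^0_\e=\mathcal{T}^\sharp .
\]
By (\ref{Tnm}), we can fix $K=K(d,c_0,c_1)$ so that $\re\mathcal{T}\ge c$ and $|\mathcal{T}|\le C$. Then $g^0_\e$ satisfies the bounds stated in Theorem \ref{rough}. If $g=g^*$, then $(\Sigma T_{nm})^*=\Sigma T_{mn}$. So $\Sigma\mathcal{T}$ is Hermitian, and hence so is $g^0_\e$.

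We claim that
\begin{equation}\label{TT}
|((T-\mathcal{T})U,U^+)|\le C\e\|U\|_{H^1}\|U^+\|_{H^1},\qquad U,U^+\in H^1(\R;\mathbb{C}^d).
\end{equation}
Replace $U,U^+$ on each $X_n$ by their mean values $U_n,U_n^+$. By the Poincar\'e inequality, the resulting error is bounded by the right-hand side of (\ref{TT}). After this replacement, the form becomes
\[
\frac{K\e}2\sum_{n,m}\Bigl(\langle T_{nm}(U_m-U_n),U_n^+\rangle+\langle T_{nm}U_m,U_n^+-U_m^+\rangle\Bigr).
\]
We have $K\e\sum_n|U_{n+l}-U_n|^2\le(lK\e)^2\|U'\|^2$, and similarly for $U^+$. Now (\ref{TT}) follows from (\ref{Tnm}) and the Cauchy inequality.

\subsection{Proof of estimate (\ref{loc})}

Let $r(\xi)=(D(\xi)^*g^0_\e D(\xi)+Q^0)^{-1}$. For $f,f^+\in\fN$, put
\[
u=r_\e(\xi)f,\quad F=D(\xi)u,\quad J=G_\e F,\qquad F^+=D(\xi)r(\xi)^*f^+,\quad J^+=(g^0_\e)^*F^+ .
\]
Then
\[
((r_\e(\xi)-r(\xi))f,f^+)=(F,J^+)-(J,F^+).
\]
Let $U=(F_1,J_2)$ and $U^+=(F_1^+,-J_2^+)$. Define $\check F$ and $\check J=g^0_\e\check F$ by the condition $(\check F_1,\check J_2)=U$. Then $(\check J_1,\check F_2)=\mathcal{T}U$, and $(\check F,J^+)-(\check J,F^+)=0$. Subtracting, we get
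\[
((r_\e(\xi)-r(\xi))f,f^+)=(F_2-\check F_2,J_2^+)-(J_1-\check J_1,F_1^+)=-((T-\mathcal{T})U,U^+).
\]
We have $D_zF_1=\xi F_2$ and $D_zJ_2=f-Q^0u-\xi\cdot J_1$. So $\|U\|_{H^1}\le C\|f\|$ by (\ref{energy}). In the same way, $\|U^+\|_{H^1}\le C\|f^+\|$. By (\ref{TT}), $\|r_\e(\xi)-r(\xi)\|\le C\e$ for all $\xi$. Together with (\ref{nonloc}), this gives (\ref{loc}). \textit{Theorem {\rm\ref{rough}} is proved.} $\blacksquare$

\end{document}
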